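\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Higher dimensional obstructions for Borel reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15; Secondary 54H05, 03C75}
\keywords{Polish group, Borel reduction, Baire measurable, Becker graph, dimension, pinned equivalence relation, morass}

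\begin{abstract}
Kruckman and Panagiotopoulos proved that a category preserving reduction between orbit equivalence relations is generically an isomorphism of Becker graphs. We show that this holds for every Baire measurable reduction, once the topology of the target is refined. From their dimension we thereby obtain an invariant of Borel reducibility for arbitrary Polish group actions. We then determine in which dimensions there is a least action. A single free action of $S_\infty$ Borel reduces to every action of positive dimension. It induces the least unpinned Borel orbit equivalence relation, which answers a question of Kechris in the case of orbit equivalence relations. For $n\geq 2$ there is no least action of dimension at least $n$.
\end{abstract}

\maketitle

\section{Introduction}

A continuous action of a Polish group $G$ on a Polish space $X$ poses a classification problem, namely to decide when two points are related by the orbit equivalence relation $E^G_X$. A {\bf reduction} of this problem to a second one, $E^H_Y$, is a map $f\colon X\to Y$ which induces an injection $[f]\colon X/G\to Y/H$ between the sets of orbits. We write $X\leq_B Y$ if there is a Borel reduction. To prove that no Borel, or no Baire measurable, reduction exists, one looks for structure on $X/G$ which every such map has to respect.

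The Becker graph is one such structure. Write $x\preceq y$ if $g_ny\to x$ for some right-Cauchy sequence $(g_n)$ in $G$. This relation goes back to Becker \cite{Becker}, and for countable structures it is embeddability. The {\bf Becker graph} $\mathcal{B}(X/G)$ is the digraph which $\preceq$ induces on $X/G$. Lupini and Panagiotopoulos \cite{LP} showed that Baire measurable reductions generically preserve its arrows. Kruckman and Panagiotopoulos \cite[Theorem 3]{KP} showed that the non-arrows are generically preserved too, provided that $f$ is a {\bf $*$-reduction}, i.e., a Baire measurable reduction under which meager sets have meager preimages. They used this to turn the cubes in the Becker graph into obstructions for $*$-reductions.

Preservation of category is a strong hypothesis, since the range of a Borel reduction is often meager. The examples of \cite{KP} were later separated under Borel reducibility by Panagiotopoulos and Shani \cite{PS}, through a generic ergodicity theorem for Bernoulli shifts of permutation groups. As they explain, the pinned cardinals of \cite{Zap,LZ} separate these examples as well. Neither method concerns Becker graphs. Our first result removes the hypothesis from the general theorem.

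\begin{definition}
A {\bf refinement} of a Polish $G$-space $X$ is a non-empty invariant Borel subset of $X$, equipped with a Polish topology which contains the subspace topology and keeps the action continuous.
\end{definition}

\begin{theorem}\label{T:main}
Let $X$ be a Polish $G$-space, let $Y$ be a Polish $H$-space, and let $f$ be any Baire measurable reduction from $E^G_X$ to $E^H_Y$. There are an invariant dense $G_\delta$ set $X_0\subseteq X$ and a refinement $Y_0$ of $Y$ such that $[f]$ is an isomorphism from $\mathcal{B}(X_0/G)$ onto $\mathcal{B}(Y_0/H)$, under which the invariant comeager subsets of $X_0$ correspond to those of $Y_0$. If $f$ is a $*$-reduction, then $Y_0$ can be taken to be a non-meager subspace of $Y$.
\end{theorem}

The last sentence recovers \cite[Theorem 3]{KP}. In general the change of topology cannot be avoided; see Example \ref{E:sharp}.

An {\bf $n$-cube} in $X$ is a family $(x_\sigma)$, indexed by the subsets of $n=\{0,\ldots,n-1\}$, such that $x_\sigma\preceq x_\tau\iff\sigma\subseteq\tau$. As in \cite{KP}, the {\bf dimension} $\dim(C)$ of an invariant set $C$ is the supremum of those $n$ for which $C$ contains an $n$-cube, and the {\bf generic dimension} $\dim^*(X)$ is the least dimension of an invariant comeager set. We define the {\bf Borel dimension} of $X$ by
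\[\Dim(X)=\sup\{\dim^*(X')\mid X'\text{ is a refinement of }X\}.\]
In Section \ref{S:dim} we deduce from Theorem \ref{T:main} that $X\leq_BY$ implies $\Dim(X)\leq\Dim(Y)$, and we show that $\Dim$ agrees with $\dim$ on the examples of \cite{KP}. We also define a free $S_\infty$-space $\M$ with $\Dim(\M^n)=n$ for all $n\geq1$.

Given an obstruction, one hopes for a dichotomy saying that it is always caused by the same subproblem. In dimension one this is so, and the obstruction coincides with the failure of pinnedness, a notion from forcing which we recall in Section \ref{S:one}.

\begin{theorem}\label{T:one}
For every Polish group $G$ and every Polish $G$-space $X$, the following are equivalent:
\begin{enumerate}
\item $\Dim(X)\geq1$;
\item the restriction of $E^G_X$ to some invariant Borel set is Borel and unpinned;
\item $\M\leq_BX$.
\end{enumerate}
In particular, $\M$ induces the $\leq_B$-least unpinned Borel orbit equivalence relation.
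\end{theorem}

Kechris asked whether there is a least unpinned Borel equivalence relation; see \cite[Question 2]{KR}. Zapletal \cite{Zap} showed that the original candidate, the relation $=^+$ of equality of countable sets of reals, is not the least. Panagiotopoulos and Shani \cite{PS} found an unpinned Bernoulli shift which does not reduce to Zapletal's example. They asked whether the two relations, if incomparable, form a basis for the unpinned ones. They do not: both are Borel orbit equivalence relations, so if one of them reduced to $\M$, it would reduce to the other. Theorem \ref{T:one} answers Kechris's question for orbit equivalence relations. We do not settle it for arbitrary Borel equivalence relations.

In higher dimensions the corresponding dichotomy is false.

\begin{theorem}\label{T:two}
There are two Polish group actions of infinite Borel dimension such that every action which Borel reduces to both has Borel dimension at most $1$. Hence there is a $\leq_B$-least action of Borel dimension at least $n$ if and only if $n\leq1$.
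\end{theorem}

Theorems \ref{T:main}, \ref{T:one} and \ref{T:two} are proved in Sections \ref{S:graphs}, \ref{S:one} and \ref{S:two}, respectively.

\section{Reductions and Becker graphs}\label{S:graphs}

All Polish $G$-spaces are assumed to be non-empty. We write $[x]$ for the orbit of $x$ and $[A]$ for the saturation of $A$. For a non-empty open $U\subseteq G$, the Vaught transforms $A^{*U}$ and $A^{\triangle U}$ consist of those $x$ for which $\{g\in U\mid gx\in A\}$ is comeager, respectively non-meager, in $U$. If $A$ is a dense $G_\delta$ set, then $A^*=A^{*G}$ is an invariant dense $G_\delta$ subset of $[A]$. By the theorem of Becker and Kechris \cite[Section 5.1]{BK}, any countably many sets $A^{\triangle U}$, with $A$ Borel, become open in some finer Polish topology on $X$ which keeps the action continuous. In particular, every non-empty invariant Borel set underlies a refinement.

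Fix a compatible right-invariant metric $d$ on $G$, and let $\widehat G$ be the completion. Recall that $\widehat G$ is a topological monoid in which right multiplications preserve $d$. If $\delta\gamma=1$, then $\gamma\in G$: indeed, $g_n\to\gamma$ implies $g_n^{-1}\to\delta$, so $(g_n)$ is Cauchy on both sides. For $\gamma\in\widehat G$ we write $\gamma y=x$ if $g_ny\to x$ for some, equivalently every, sequence $(g_n)$ in $G$ converging to $\gamma$. Thus $x\preceq y$ if and only if $x=\gamma y$ for some $\gamma$.

\begin{lemma}\label{L:compose}
Suppose that $\delta y$ is defined. Then $\gamma(\delta y)$ is defined if and only if $(\gamma\delta)y$ is, and in this case they are equal.
\end{lemma}
\begin{proof}
Let $g_n\to\gamma$. Choose $h_n\to\delta$ so fast that the distance from $g_nh_ny$ to $g_n(\delta y)$ tends to $0$, and note that $g_nh_n\to\gamma\delta$.
\end{proof}

We will use the following result twice.

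\begin{proposition}[{\cite[Proposition 2.8]{LP}}]\label{P:LP}
Let $f$ be a Baire measurable map from a Polish $G$-space $X$ to a Polish $H$-space which sends each orbit into an orbit. Then on some invariant dense $G_\delta$ subset of $X$ we have $x\preceq x'\implies f(x)\preceq f(x')$.
\end{proposition}

\begin{lemma}\label{L:cont}
A Borel equivariant map $u$ between Polish $G$-spaces is continuous on an invariant dense $G_\delta$ set.
\end{lemma}
\begin{proof}
Let $u$ be continuous on the dense $G_\delta$ set $C$, and let $x_n\to x$ in $C^*$. Some $g$ moves $x$ and all the $x_n$ into $C$. Then $u(gx_n)\to u(gx)$, so $u(x_n)\to u(x)$.
\end{proof}

The next lemma produces the topology needed in Theorem \ref{T:main}.

\begin{lemma}\label{L:push}
Let $f$ be a Baire measurable map from a non-empty Polish space $X$ to a Polish $H$-space $Y$, and let $q(h,x)=hf(x)$. There are a refinement $(Y,\tau)$ of $Y$ and a closed invariant subspace $Y'$ of $(Y,\tau)$ such that, for every Borel $B\subseteq Y$, the set $B\cap Y'$ is meager in $Y'$ if and only if $q^{-1}(B)$ is meager in $H\times X$.
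\end{lemma}
\begin{proof}
The Borel sets whose preimage under $q$ is meager form a proper $H$-invariant $\sigma$-ideal $I$ with the countable chain condition. For non-empty basic open sets $W\subseteq H$ and $U\subseteq X$, the Borel sets whose preimage is comeager in $W\times U$ are closed under countable intersections. So there is a least one modulo $I$, say $A(W,U)$. Choose $\tau$ so that all sets $A(W,U)^{\triangle V}$ are open, where $V$ ranges over a countable base of open neighborhoods of $1$.

\begin{claim}
Every Borel set $B\notin I$ contains, modulo $I$, a $\tau$-open set which is not in $I$.
\end{claim}
\begin{proof}[Proof of Claim]
Choose $V,W,U$ such that $q^{-1}(B)$ is comeager in $V^{-1}W\times U$, and let $A=A(W,U)$. For $v\in V$ the set $q^{-1}(vB)$ is comeager in $W\times U$. Hence $A\setminus vB\in I$, and so $v^{-1}A\setminus B\in I$. By the Kuratowski--Ulam theorem, $A^{\triangle V}\setminus B\in I$. The same theorem shows that $q^{-1}(A^{\triangle V})$ is comeager in $W\times U$, so $A^{\triangle V}\notin I$.
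\end{proof}

Let $Y'$ be the complement of the union of all $\tau$-open sets in $I$. It is invariant, its complement is in $I$, and none of its non-empty open subsets is in $I$. If a closed set $F\subseteq Y'$ is not in $I$, then the claim gives a non-empty open $O\subseteq Y'$ with $O\setminus F\in I$, and therefore $O\subseteq F$. Thus all meager Borel subsets of $Y'$ are in $I$. A non-meager Borel subset of $Y'$ is comeager in a non-empty open set, so it is not in $I$.
\end{proof}

With this topology in hand we can follow the idea of \cite{KP}, which is to apply Proposition \ref{P:LP} to an inverse of $f$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $Y'$ be given by Lemma \ref{L:push}. For invariant $D$ we have $q^{-1}(D)=H\times f^{-1}(D)$, so the preimage under $f$ of an invariant comeager subset of $Y'$ is comeager. Conversely, if $C\subseteq X$ is comeager, then $[f(C)]\cap Y'$ is comeager in $Y'$. To see this, we may assume that $C$ is a $G_\delta$ set on which $f$ is continuous. Then $[f(C)]$ is analytic, and every Borel set $B$ disjoint from it is meager in $Y'$, since $q^{-1}(B)$ misses $H\times C$.

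Restrict $f$ to an invariant dense $G_\delta$ subset of $f^{-1}(Y')$. It is Baire measurable as a map into $Y'$, so by Proposition \ref{P:LP} this map preserves $\preceq$ on an invariant dense $G_\delta$ set $C_0$. Next, fix a dense $G_\delta$ set $C$ on which $f\colon X\to Y$ is continuous, and an invariant dense $G_\delta$ subset $D$ of $Y'$ contained in $[f(C)]$. The Jankov--von Neumann theorem \cite[18.1]{Kechris} gives a Baire measurable $f'\colon D\to C$ with $f(f'(y))\in[y]$. Since $f$ is a reduction, so is $f'$. Hence $f'$ preserves $\preceq$ on an invariant dense $G_\delta$ set $D_0\subseteq D$.

By the first paragraph we can choose invariant dense $G_\delta$ sets
\[C_{n+1}\subseteq C_n\cap f^{-1}(D_n),\qquad D_{n+1}\subseteq D_n\cap[f(C_{n+1})].\]
Let $X_0=\bigcap_nC_n$, and let $Y_0=\bigcap_nD_n$ with the topology of $Y'$. As $[f]$ is injective, $[f(X_0)]=Y_0$. So $[f]$ and $[f']$ are mutually inverse homomorphisms between $\mathcal{B}(X_0/G)$ and $\mathcal{B}(Y_0/H)$. Invariant comeager sets correspond by the first paragraph.

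Finally, suppose that $f$ is a $*$-reduction. By Lemma \ref{L:cont}, $\tau$ agrees with the original topology on an invariant dense $G_\delta$ subset $Z$ of $Y$. Now $f^{-1}(Z)$ is comeager, so $Z\cap Y'$ is comeager in $Y'$, and we may take $D_0\subseteq Z$. Then $Y_0$ is a subspace of $Y$. It is non-meager because its preimage is comeager.
\end{proof}

For the action of $S_\infty$ on structures with domain $\omega$, the elements $\gamma\in\widehat{S_\infty}$ with $\gamma y=x$ correspond bijectively to the embeddings of $x$ into $y$; see \cite[Proposition 8]{KP}. The same holds for powers of $S_\infty$ and many-sorted structures.

\begin{example}\label{E:sharp}
Let $Y$ be the $G_\delta$ set of linear orders on $\omega$ in which no element has both an immediate predecessor and an immediate successor. Deleting the upper element of each adjacent pair from such an order leaves an infinite dense order. So any two members of $Y$ embed in each other, and $\dim(Y)=0$. On the other hand, replacing each point by $\mathbb{Q}+2+\mathbb{Q}$ reduces isomorphism of linear orders to $Y$. By \cite{FS}, every isomorphism relation of countable structures Borel reduces to $Y$, including those of infinite generic dimension. Thus Theorem \ref{T:main} fails if $Y_0$ is required to be a subspace of $Y$.
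\end{example}

\section{Higher dimensional obstructions}\label{S:dim}

We say that a Polish $H$-space has {\bf unique embeddings} if $\gamma y=\delta y$ implies $\gamma=\delta$ for $\gamma,\delta\in\widehat H$. This holds for every space of structures which are {\bf labeled} in the sense of \cite{KP}, meaning that their elements are separated by unary predicates. It also passes to products.

\begin{lemma}\label{L:unique}
Let $Y$ have unique embeddings and let $Y'$ be a refinement of $Y$. If $y_0,y_1\preceq y$ in $Y'$ and $y_0\preceq y_1$ in $Y$, then $y_0\preceq y_1$ in $Y'$.
\end{lemma}
\begin{proof}
Let $y_0=\gamma_0y$ and $y_1=\gamma_1y$ in $Y'$, and let $y_0=\delta y_1$ in $Y$. Lemma \ref{L:compose}, applied in $Y$, gives $(\delta\gamma_1)y=\gamma_0y$, so $\delta\gamma_1=\gamma_0$. Applied in $Y'$, it now gives $\delta y_1=y_0$ there.
\end{proof}

\begin{theorem}\label{T:dim}
Let $X$ be a Polish $G$-space and $Y$ a Polish $H$-space.
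\begin{enumerate}
\item If $E^G_X$ has a Baire measurable reduction to $E^H_Y$, then $\dim^*(X)\leq\Dim(Y)$.
\item If $X\leq_BY$, then $\Dim(X)\leq\Dim(Y)$.
\item If $Y$ has unique embeddings, then $\dim^*(Y)\leq\Dim(Y)\leq\dim(Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In Theorem \ref{T:main} we have $\dim^*(X)=\dim^*(X_0)=\dim^*(Y_0)$, which gives (1). For (2), apply (1) to each refinement of $X$. For (3), note that by Lemma \ref{L:unique} every cube in a refinement of $Y$ is a cube in $Y$.
\end{proof}

So for targets with unique embeddings, the obstruction of \cite[Theorem 7(1)]{KP} applies to all Baire measurable reductions. The main examples of \cite{KP} are the spaces $\mathrm{Mod}_\omega(\widehat{\mathcal{B}_n})$ of labeled Baldwin--Koerwien--Laskowski structures, for which $\dim=\dim^*=n-1$ by \cite[Theorem 10]{KP}.

\begin{corollary}\label{C:BKL}
The space $\mathrm{Mod}_\omega(\widehat{\mathcal{B}_n})$ has Borel dimension $n-1$. No Polish group action of generic dimension at least $n$ has a Baire measurable reduction to it.
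\end{corollary}

We now define the space $\M$. The maps below are the finite data of a simplified $(\omega,1)$-morass \cite{Velleman}, or of a construction scheme \cite{Todorcevic}, but we need no results about these objects. Fix natural numbers $r_k\leq k$, with each natural number occurring infinitely often. Let $m_0=1$ and $m_{k+1}=2m_k-r_k$, so that $m_k>k$. Define increasing maps $e^0_k,e^1_k\colon m_k\to m_{k+1}$ by
\[e^0_k(i)=i,\qquad e^1_k(i)=\begin{cases}i&\text{if }i<r_k,\\ i+m_k-r_k&\text{if }i\geq r_k.\end{cases}\]
Thus $m_{k+1}$ is the union of two copies of $m_k$, glued along their first $r_k$ elements. Let $T$ be the compact set of all $a\in\prod_km_k$ with $a(k+1)\in\{e^0_k(a(k)),e^1_k(a(k))\}$ for every $k$. Note that $a(k)$ determines $a(j)$ for $j\leq k$. For $s\in2^\omega$ let
\[L^k_s=\{a\in T\mid a(j+1)=e_j^{s(j)}(a(j))\text{ for all }j\geq k\},\qquad L_s=\bigcup_kL^k_s.\]
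The map $a\mapsto a(k)$ is a bijection from $L^k_s$ onto $m_k$. Write $a\leq_kb$ if $a(k)\leq b(k)$ and $a,b\in L^k_s$ for some $s$. These relations are closed and increase with $k$. Let $\leq$ be their union.

If $a\leq_kb$ and $b\in L^k_t$, then $a\in L^k_t$. Indeed, let $a,b\in L^k_s$. At any level $j\geq k$ with $s(j)\neq t(j)$ we have $b(j)<r_j$, and hence $a(j)<r_j$. It follows that $\leq$ is a partial order, that every finite chain lies in some $L^k_s$, and that every $L_s$ is a downward closed chain.

\begin{definition}
A {\bf segment} is a countably infinite downward closed chain in $T$. The space $\M$ consists of all injective sequences $z\in T^\omega$ whose range is a segment. Its topology is generated by the product topology and the sets $\{z\mid z_n\leq_kz_{n'}\}$. The group $S_\infty$ acts by permuting the entries.
\end{definition}

We have added countably many closed sets to the topology of $T^\omega$, and $\M$ is $G_\delta$ in the resulting Polish topology. For instance, downward closure says that for all $n,k$ and $i\leq z_n(k)$ there is $n'$ with $z_{n'}\leq_kz_n$ and $z_{n'}(k)=i$. So $\M$ is a Polish $S_\infty$-space. It is a space of labeled structures, with the predicates ``$z_n(k)=i$'' and ``$z_n\leq_kz_{n'}$''. Its orbits correspond to segments, and $\preceq$ corresponds to inclusion.

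\begin{proposition}\label{P:M}
For $n\geq1$, the $S_\infty^n$-space $\M^n$ satisfies $\dim^*(\M^n)=\Dim(\M^n)=\dim(\M^n)=n$.
\end{proposition}
\begin{proof}
Let $(x_\sigma)$ be an $l$-cube in $\M^n$. For each $i<l$ choose a coordinate in which the segment of $x_{\{i\}}$ is not contained in that of $x_{l\setminus\{i\}}$. Two segments contained in a third are comparable, so no coordinate is chosen twice. Hence $\dim(\M^n)\leq n$. By Theorem \ref{T:dim}(3), it remains to find an $n$-cube in a given invariant comeager set $C$.

Let $z^s\in\M$ list $L^0_s,\,L^1_s\setminus L^0_s,\ldots$, each in increasing order. The values at $k$ of its first $m_k$ entries depend only on $s\res k$, and the map $(g,s)\mapsto gz^s$ is continuous. We check that it sends non-empty open sets to somewhere dense sets. After a translation, it suffices to consider the set of $(g,s)$ such that $g$ fixes $m_k$ pointwise and $s$ extends a given $u\in2^k$. Let $O$ be the open set of $z\in\M$ whose first $m_k$ entries form a $\leq_k$-chain and have the values at $k$ prescribed by $u$. Let $z\in O$ and $N\geq m_k$. The first $m_k$ entries of $z$ lie in some $L^k_t$, and the first $N$ lie in some $L^l_{t'}$ with $l\geq k$. Let $s$ follow $u$ below $k$, then $t$ below $l$, and then $t'$. Some $gz^s$, with $g$ fixing $m_k$ pointwise, has the same first $N$ entries as $z$. So the image is dense in $O$.

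The $n$-th power of this map has the same property, so it pulls back closed nowhere dense sets to nowhere dense sets. Therefore
\[C'=\{(s_0,\ldots,s_{n-1})\mid(z^{s_0},\ldots,z^{s_{n-1}})\in C\}\]
is comeager in $(2^\omega)^n$.

Consider the following way of building $s,t\in2^\omega$ from initial parts of equal length $k$. Let $b$ denote the unique element of $L^0_t$; the value $b(k)$ is determined by $t\res k$. In a \emph{common step} we append the same word to both sequences. In a \emph{splitting step} we append zeros to both until we reach a level $l$ with $r_l=b(k)=b(l)$, and then set $s(l)=0$ and $t(l)=1$. If there are infinitely many splitting steps, then $L_s\subseteq L_t\setminus\{b\}$. Indeed, let $a\in L^l_s$, where $l$ is a splitting level. Then $a(l+1)<m_l=b(l+1)$. Inductively, $a$ follows $t$ and stays below $b$ at all later levels, because at a splitting level $j$ we have $a(j)<b(j)=r_j$.

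Build $n$ pairs $(s_i,t_i)$ in this way. There are $2^n$ tuples which select one member of each pair. Treating them one at a time, we can use common steps to put them all into any given dense open set. So we can put them all into $C'$. The corresponding points of $\M^n$ form an $n$-cube in $C$.
\end{proof}

\begin{remark}
It follows that $\M<_B\M^2<_B\cdots$, and that $\M^n$ does not Borel reduce to $\mathrm{Mod}_\omega(\widehat{\mathcal{B}_n})$. The pinned cardinals of \cite{Zap,LZ} do not separate the powers of $\M$, since every chain in $T$ has size at most $\aleph_1$.
\end{remark}

\section{The least obstruction in dimension one}\label{S:one}

Let $E$ be a Borel equivalence relation on $X$. A {\bf pin} is a forcing notion $P$ with a name $\dot x$ for a point of $X$, such that $P\times P$ forces the left and right interpretations of $\dot x$ to be $E$-related. The pin is {\bf trivial} if some condition, and hence every condition, forces $\dot x$ to be $E$-related to a fixed point of the ground model. The relation $E$ is {\bf pinned} if all its pins are trivial \cite{KR,LZ}. We use Shoenfield absoluteness freely.

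Throughout this section $X$ is a Polish $G$-space, $\Gamma$ is a countable dense subgroup of $G$, $|g|=d(g,1)$, and $V_\varepsilon=\{g\mid|g|<\varepsilon\}$. Note that $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. We prove Theorem \ref{T:one} at the end of the section, after a sequence of lemmas.

We begin with a metric form of Hjorth's Scott analysis for Polish group actions; compare \cite{Drucker}. Define metrics $\rho_\beta\leq1$ on $X$ for $\beta<\omega_1$, with topologies $\tau_\beta$ and closure operators $\cl_\beta$, as follows. Let $\rho_0$ be compatible with the given topology. At limit stages, sum the earlier metrics with positive weights of total $1$. At successor stages let
\[\rho_{\beta+1}(x,y)=\inf\big(\{1\}\cup\{\varepsilon\mid x\in\cl_\beta(V_\varepsilon y)\text{ and }y\in\cl_\beta(V_\varepsilon x)\}\big).\]
These metrics need not be separable. For $O\subseteq X$ let $\psi_O(x)=\inf(\{1\}\cup\{|g|\mid gx\in O\})$, so that $|\psi_O(gx)-\psi_O(x)|\leq|g|$.

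\begin{lemma}\label{L:metrics}
Each $\rho_\beta$ is a Borel metric for which the action is continuous, the topologies $\tau_\beta$ increase, and
\begin{equation}\label{Eq:sup}
\rho_{\beta+1}(x,y)=\sup_{O\in\tau_\beta}|\psi_O(x)-\psi_O(y)|.
\end{equation}
If $E^G_X$ is Borel, then for some $\alpha<\omega_1$ all orbits are $\tau_\alpha$-open.
\end{lemma}
\begin{proof}
We argue by induction, the limit stages being clear. If $x\in\cl_\beta(V_\varepsilon y)$, then $\psi_O(y)\leq\psi_O(x)+\varepsilon$ for all $O\in\tau_\beta$. Conversely, if the supremum is less than $\varepsilon\leq1$, then every $\tau_\beta$-neighborhood of $x$ meets $V_\varepsilon y$, and symmetrically. This proves \eqref{Eq:sup}, and with it the triangle inequality. Given $x\in O\in\tau_\beta$, choose $\varepsilon\leq1$ and a $\tau_\beta$-neighborhood $O'$ of $x$ with $V_\varepsilon O'\subseteq O$. Then $\rho_{\beta+1}(x,y)<\varepsilon$ implies $y\in O$. So $\rho_{\beta+1}$ is a metric and $\tau_\beta\subseteq\tau_{\beta+1}$. Each $g$ acts $\tau_{\beta+1}$-continuously, because conjugation by $g$ is continuous. Since $\rho_{\beta+1}(gx,x)\leq|g|$, the action is jointly continuous. In the definition of $\rho_{\beta+1}$ we may replace $V_\varepsilon$ by $\Gamma\cap V_\varepsilon$, so $\rho_{\beta+1}$ is Borel.

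For the last statement it suffices to show that $A^{\triangle U}\in\tau_\beta$ for every $\mathbf{\Sigma}^0_{1+\beta}$ set $A$. Only the successor step needs an argument. Let $A=\bigcup_nA_n$ with $A_n\in\mathbf{\Pi}^0_{1+\beta}$, and let $x\in A^{\triangle U}$. Then $x\in A_n^{*W}$ for some $n$ and some non-empty open $W\subseteq U$. Choose $\varepsilon\leq 1$ and a non-empty open $W'$ with $W'V_\varepsilon\subseteq W$. The set $A_n^{*W'}\subseteq A^{\triangle U}$ contains $V_\varepsilon x$, and it is $\tau_\beta$-closed by induction. So it contains the open $\rho_{\beta+1}$-ball of radius $\varepsilon$ around $x$.
\end{proof}

Our first goal is to build a pin from the arrows of the Becker graph. For this we need the graph to be generically antisymmetric.

\begin{lemma}\label{L:antisym}
There is an invariant dense $G_\delta$ subset of $X$ on which $E^G_X$ is Borel and $x\preceq y\preceq x$ implies $[x]=[y]$.
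\end{lemma}
\begin{proof}
The map sending $x$ to its stabilizer $G_x$ is $\sigma(\mathbf{\Sigma}^1_1)$-measurable, so it is Borel on a dense $G_\delta$ set $D$. Since $G_x=g^{-1}G_{gx}g$ and category quantifiers preserve Borel sets, it is Borel on $D^*$. By \cite[Theorem 7.1.2]{BK}, an orbit equivalence relation is Borel if its stabilizer map is. We may therefore assume that $E^G_X$ is Borel. Let $\alpha$ be as in Lemma \ref{L:metrics}. For $\beta<\alpha$, $k\in\Gamma$ and rational $r,\varepsilon>0$, the set
\[A(\beta,k,r,\varepsilon)=\{w\mid\exists h\in V_r\ \rho_\beta(hw,kw)<\varepsilon\}\]
is Borel. Let $C$ be a dense $G_\delta$ set in which all these sets are relatively clopen.

Suppose that $x\preceq y\preceq x$ in $C^*$. We show by induction on $\beta\leq\alpha$ that if $u,v\in[x]\cup[y]$, the sequence $(g_n)$ is right-Cauchy, and $g_nv\to u$, then $g_nv\to u$ in $\tau_\beta$. For $\beta=\alpha$ this yields $[x]=[y]$. Limit stages are trivial, so assume the statement for $\beta$. Fix a rational $r>0$ and any $n$ such that $|g_ng_m^{-1}|<r$ for all $m\geq n$. Then $u\in\cl_\beta(V_rg_nv)$. We show that $g_nv\in\cl_\beta(V_{3r}u)$, which gives $\rho_{\beta+1}(g_nv,u)\leq3r$, as required.

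Fix a rational $\varepsilon>0$. Since $g_nv\preceq u$, the inductive hypothesis gives $k\in\Gamma$ with $\rho_\beta(ku,g_nv)<\varepsilon$. Choose $g\in V_r$ such that $\rho_\beta(kgu,g_nv)<\varepsilon$, $gu\in C$, and $gg_mv\in C$ for all $m$. For large $m$ we have $\rho_\beta(kgg_mv,g_nv)<\varepsilon$, so $g_ng_m^{-1}g^{-1}$ witnesses that $gg_mv\in A(\beta,k,2r,\varepsilon)$. Hence the limit $gu$ belongs to this set too. If $h\in V_{2r}$ is a witness, then $hg\in V_{3r}$ and $\rho_\beta(hgu,g_nv)<2\varepsilon$.
\end{proof}

\begin{lemma}\label{L:extend}
Suppose that every invariant comeager subset of $X$ contains points $x\preceq y$ with $[x]\neq[y]$. Then there is a non-empty invariant $G_\delta$ set $Z$, on which $E^G_X$ is Borel, such that for every $x\in Z$ there is $y\in Z$ with $x\preceq y$ and $y\not\preceq x$.
\end{lemma}
\begin{proof}
We may assume that $X$ is the set given by Lemma \ref{L:antisym}. The set $R$ of pairs $x\preceq y$ with $[x]\neq[y]$ is then analytic, so it is the range of a continuous map $(\phi_0,\phi_1)\colon\omega^\omega\to X^2$. Consider the $\sigma$-ideal generated by the closed sets $\phi_i^{-1}(F)$, for $i<2$ and $F$ closed and nowhere dense. It is proper: for a dense $G_\delta$ set $C$ there is a pair from $R$ in $C^*$, and we can translate each of its members into $C$. Remove from $\omega^\omega$ all open sets in this ideal. This leaves a non-empty closed set $D$, in which the preimages of meager sets under $\phi_0$ and $\phi_1$ are meager. In particular, $\phi_0(D)$ is comeager in a non-empty open set $U$.

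Let $D_x=D\cap\phi_0^{-1}(x)$. By the Kuratowski--Ulam theorem for continuous category preserving maps \cite[Appendix A]{MT}, a comeager subset of $D$ is comeager in $D_x$ for comeager many $x$. Let $C_0=X$. Given an invariant dense $G_\delta$ set $C_n$, choose a dense $G_\delta$ set $A_n$ such that $A_n\cap U\subseteq\phi_0(D)$ and $\phi_1^{-1}(C_n)$ is comeager in $D_x$ for all $x\in A_n$. Put $C_{n+1}=A_n^*$, and let $Z=[U]\cap\bigcap_nC_n$.

Given $x\in Z$, choose $g$ with $gx\in U\cap\bigcap_nA_n$. The fiber $D_{gx}$ is non-empty, so $\phi_1$ sends one of its points to some $y\in\bigcap_nC_n$. Then $(x,y)\in R$, so $y\not\preceq x$. Since $gx\in U$ is in the closure of $[y]$, we have $y\in Z$.
\end{proof}

We now iterate, as one does with elementary embeddings to obtain an uncountable model \cite{Gao}. A {\bf directed system} of length $\lambda$ consists of points $x_\xi$, for $\xi<\lambda$, and elements $\gamma_{\xi\eta}\in\widehat G$, for $\xi\leq\eta<\lambda$, such that $\gamma_{\xi\xi}=1$, $\gamma_{\xi\eta}\gamma_{\eta\zeta}=\gamma_{\xi\zeta}$ and $\gamma_{\xi\eta}x_\eta=x_\xi$. A {\bf limit} of the system is a point $x$, with elements $\delta_\xi\in\widehat G$, such that $\gamma_{\xi\eta}\delta_\eta=\delta_\xi$, $\delta_\xi x=x_\xi$, and $\bigcup_\xi G\delta_\xi$ is dense in $\widehat G$.

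\begin{lemma}\label{L:limit}
In a Polish $G$-space, every directed system of countable limit length has a limit, and all its limits lie in the same orbit.
\end{lemma}
\begin{proof}
For existence we may assume, by Lemma \ref{L:compose}, that the length is $\omega$. We may also replace $x_n$ by $g_nx_n$ and $\gamma_{nm}$ by $g_n\gamma_{nm}g_m^{-1}$, for any $g_n\in G$. Choosing $g_{m+1}$ close to $g_m\gamma_{m,m+1}$ makes the new $\gamma_{m,m+1}$ as close to $1$, and the new $x_{m+1}$ as close to the new $x_m$, as we wish.

We make these choices recursively, using a complete metric on $X$. Once $x_m$ is fixed, pick $h_{nm}\in G$ with $d(h_{nm},\gamma_{nm})<2^{-m}$, for $n\leq m$, and an open $U_m\ni x_m$ of diameter less than $2^{-m}$, such that $h_{nm}U_m$ lies within $2^{-m}$ of $x_n$. If $m>0$, require also $\overline{U_m}\subseteq U_{m-1}$. Then arrange that $x_{m+1}\in U_m$ and $d(\gamma_{n,m+1},\gamma_{nm})<2^{-m}$ for all $n\leq m$. Let $x=\lim_mx_m$ and $\delta_n=\lim_m\gamma_{nm}$. We have $h_{nm}\to\delta_n$ and $h_{nm}x\to x_n$, so $\delta_nx=x_n$. Moreover $\gamma_{nm}\delta_m=\delta_n$, and density holds because $\delta_n\to1$.

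Now let $(x,(\delta_\xi))$ and $(x',(\delta'_\xi))$ be two limits. For $\xi\leq\eta$ and $\gamma,\gamma'\in\widehat G$ we have $d(\gamma\delta_\xi,\gamma'\delta_\eta)=d(\gamma\gamma_{\xi\eta},\gamma')$, and likewise for the $\delta'_\xi$. So $\gamma\delta_\xi\mapsto\gamma\delta'_\xi$ extends to a surjective isometry of $\widehat G$ which commutes with left multiplications. It is right multiplication by the image $\theta$ of $1$, and $\theta\in G$ because $\theta$ has a left inverse. Thus $\gamma x=\gamma(\theta x')$ for all $\gamma\in\bigcup_\xi G\delta_\xi$. If $d(\gamma,1)<\varepsilon$, this point is in the closure of both $V_\varepsilon x$ and $V_\varepsilon\theta x'$. Letting $\gamma\to1$, we get $x=\theta x'$.
\end{proof}

\begin{lemma}\label{L:unpinned}
If $Z$ is as in Lemma \ref{L:extend}, then $E^G_Z$ is unpinned.
\end{lemma}
\begin{proof}
Build a directed system of length $\omega_1$ in $Z$ with $x_{\xi+1}\not\preceq x_\xi$, taking limits at limit ordinals. Let $P$ collapse $\omega_1$, and let $\dot x$ name a limit of the whole system. By Lemma \ref{L:limit}, this is a pin. Suppose that $\dot x\in[z]$ is forced for some $z\in Z$. By absoluteness, $x_\xi\preceq z$ for all $\xi$. Take a countable elementary submodel $N$ of a large $H_\chi$ containing all the data, and let $\xi=N\cap\omega_1$. Forcing over the transitive collapse of $N$ produces a limit of the system below $\xi$ which lies in $[z]$. By uniqueness, $x_\xi\in[z]$. So $x_{\xi+1}\preceq x_\xi$, a contradiction.
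\end{proof}

Our second goal is to turn a non-trivial pin into a reduction from $\M$. We write $\|\cdot\|$ for the supremum norm on $[0,1]^\omega$. Closures and separability in $[0,1]^\omega$ will refer to this norm, and Borel sets to the product topology.

\begin{lemma}\label{L:nonsep}
Suppose that $E^G_X$ is Borel and $(P,\dot x)$ is a non-trivial pin. There are a Borel map $\pi\colon X\to[0,1]^\omega$, with $\|\pi(gx)-\pi(x)\|\leq|g|$ for all $g,x$, and a non-separable set $S\subseteq[0,1]^\omega$, such that $P$ forces $\overline{\pi([\dot x])}=\overline S$.
\end{lemma}
\begin{proof}
First let $\pi$ be any Borel map satisfying the inequality. For $t$ in the ground model, the distance from $t$ to $\pi([\dot x])$ is the same for mutually generic filters, so it is forced to be a fixed number $D(t)$. Let $S_\pi=\{t\mid D(t)=0\}$. We show that $P$ forces $\overline{\pi([\dot x])}=\overline{S_\pi}$.

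Let $p\in P$, $g\in\Gamma$ and $\varepsilon>0$. There are $p'\leq p$, $p''\in P$ and $h\in\Gamma$ such that $(p',p'')$ forces $\|\pi(g\dot x_{\mathrm{left}})-\pi(h\dot x_{\mathrm{right}})\|<\varepsilon$. For each $n$, choose $t(n)\in[0,1]$ such that some extension of $p''$ forces $|\pi(h\dot x)(n)-t(n)|<\varepsilon$. Then $p'$ forces $\|\pi(g\dot x)-t\|\leq2\varepsilon$. So every point of $\pi([\dot x])$ is a limit of ground model points. Consequently, whenever $D(t)<\varepsilon$, there is $t'$ with $\|t-t'\|<\varepsilon$ and $D(t')<\varepsilon/2$. Iterating this in the ground model, we find a point of $S_\pi$ within $2\varepsilon$ of $t$. This proves the equality.

Call $\beta$ \emph{small} if $\dot x$ is forced into some invariant Borel set $X_\beta$ of the ground model on which $\tau_\beta$ is separable. Then $0$ is small, and so is any countable limit ordinal whose predecessors are all small. The ordinal $\alpha$ of Lemma \ref{L:metrics} is not small, since $X_\alpha$ would consist of countably many orbits and the pin would be trivial. So there is a small $\beta$ such that $\beta+1$ is not small.

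Choose open $\rho_\beta$-balls $O_n$ whose traces form a base of $(X_\beta,\tau_\beta)$, and let $\pi=(\psi_{O_n})_n$. This map is Borel and satisfies the inequality. By \eqref{Eq:sup} and the invariance of $X_\beta$, it is isometric on $(X_\beta,\rho_{\beta+1})$. If $S_\pi$ had a countable dense subset $S_0$, then $\{x\in X_\beta\mid\pi(\Gamma x)\subseteq\overline{S_0}\}$ would witness that $\beta+1$ is small. So $S=S_\pi$ works.
\end{proof}

A {\bf marked structure} is a structure in a countable language which includes unary predicates $Q_{n,q}$, for $n\in\omega$ and rational $q\in[0,1]$. The {\bf mark} $\mu(v)\in[0,1]^\omega$ of an element $v$ is given by $\mu(v)(n)=\inf(\{1\}\cup\{q\mid Q_{n,q}(v)\})$. We write $\Lambda(\B)$ for the closure of the set of marks of $\B$.

\begin{lemma}\label{L:structure}
Suppose that $E^G_X$ is Borel and unpinned. There are a marked structure $\A$ with $\Lambda(\A)$ non-separable, an $\mathcal{L}_{\omega_1,\omega}$-sentence $\Theta$ true in $\A$, and a Borel map $F\colon\mathrm{Mod}_\omega(\Theta)\to X$, such that
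\[\B\cong\B'\implies[F(\B)]=[F(\B')]\implies\Lambda(\B)=\Lambda(\B').\]
\end{lemma}
\begin{proof}
Every forcing notion is absorbed by a large enough collapse, so there is a non-trivial pin $(P,\dot x)$ with $P=\kappa^{<\omega}$ and $\kappa\geq2^{\aleph_0}$. Take $\pi$ and $S$ from Lemma \ref{L:nonsep}. Let $\A$ have domain $\kappa$ and set of marks $S$. For each $l\geq1$ and each $U$ in a countable base of $X$, add a relation $R_{U,l}$ consisting of the conditions in $\kappa^l$ which force $\dot x\in U$.

For a structure $\B$ in this language and an infinite sequence $w$ of its elements, let $x(\B,w)$ be the point of $X$, if there is one, whose basic neighborhoods are exactly those $U$ such that $\B\models R_{U,l}(w\res l)$ for some $l$. For structures on $\omega$ this is a Borel function with Borel domain. Call $(w,w')$ \emph{good} for $\B$ if $x(\B,w)$ and $x(\B,w')$ exist and lie in one orbit, whose image under $\pi$ has closure $\Lambda(\B)$. This is a Borel condition, since the closure can be computed from $\Gamma$. The structures on $\omega$ for which comeager many pairs are good form an invariant Borel set. By the Lopez-Escobar theorem \cite[16.8]{Kechris}, it is $\mathrm{Mod}_\omega(\Theta)$ for some $\Theta$.

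After collapsing $2^\kappa$ to $\omega$, comeager many pairs in $(\kappa^\omega)^2$ are $P\times P$-generic over the ground model, and all such pairs are good for $\A$. So $\A\models\Theta$, by absoluteness. Finally, by uniformization for sets with large sections \cite[18.6]{Kechris}, choose in a Borel way for each $\B\in\mathrm{Mod}_\omega(\Theta)$ a sequence $w$ such that $(w,w')$ is good for comeager many $w'$. Let $F(\B)=x(\B,w)$. Its orbit is the unique one which contains $x(\B,w')$ for comeager many $w'$. This orbit depends only on the isomorphism type of $\B$, and it determines $\Lambda(\B)$.
\end{proof}

The next lemma is the reason for the minimality of $\M$. It is an Ehrenfeucht--Mostowski construction with segments in place of linear orders. Its notion of largeness comes from Keisler's quantifier ``there exist uncountably many'' \cite{Keisler}.

\begin{lemma}\label{L:EM}
Let $\A$ be a marked model of an $\mathcal{L}_{\omega_1,\omega}$-sentence $\Theta$, with $\Lambda(\A)$ non-separable. There is a Borel map $z\mapsto\A_z$ from $\M$ to $\mathrm{Mod}_\omega(\Theta)$ such that
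\[\ran z=\ran z'\iff\A_z\cong\A_{z'}\iff\Lambda(\A_z)=\Lambda(\A_{z'}).\]
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and an uncountable set of elements whose marks are pairwise more than $2\varepsilon$ apart. Let $\mathrm{far}(x,y)$ express that $\|\mu(x)-\mu(y)\|>\varepsilon$. We write it as a countable disjunction of formulas $\chi(x)\wedge\chi'(y)$, each of which places $\mu(x)(n)$ and $\mu(y)(n)$, for some $n$, in two rational intervals more than $\varepsilon$ apart. After expanding $\A$, we may fix a countable fragment $\mathcal F$ of $\mathcal{L}_{\omega_1,\omega}$ which contains $\Theta$ and $\mathrm{far}$, is closed under substitution of terms, and has Skolem functions in $\A$. We take $\neg$, $\bigvee$ and $\exists$ as primitive. Each element of $\A$ is far from all but at most one member of our uncountable set. So we can choose distinct members $v_\xi$, for $\xi<\omega_1$, such that
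\begin{equation}\label{Eq:far}
v_\xi\text{ is far from every element generated by }\{v_\eta\mid\eta<\xi\}.
\end{equation}

Call $p\subseteq\omega_1^m$ \emph{large} if there are uncountably many $\xi_0$ for which there are uncountably many $\xi_1$, and so on, with $(\xi_0,\ldots,\xi_{m-1})\in p$. The sets which are not large form a proper $\sigma$-ideal, which contains the set of tuples that are not strictly increasing. If $p\subseteq\omega_1^{m_k}$ is large, then so is
\[p^+=\{\bar\xi\in\omega_1^{m_{k+1}}\mid\bar\xi\circ e^0_k\in p\text{ and }\bar\xi\circ e^1_k\in p\}.\]
Indeed, for a large set of $u\in\omega_1^{r_k}$ the section $p_u$ is large, and the section of $p^+$ at $u$ is $p_u\times p_u$.

Enumerate $\mathcal F$. We choose large sets $p_k\subseteq\omega_1^{m_k}$ of increasing tuples, with $p_{k+1}\subseteq p_k^+$. For $i_1,\ldots,i_l<m_k$, write $k\Vdash\varphi(i_1,\ldots,i_l)$ if $\A\models\varphi(v_{\xi_{i_1}},\ldots,v_{\xi_{i_l}})$ for all $\bar\xi\in p_k$. Shrinking $p_k$ finitely many times, we arrange the following.
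\begin{enumerate}[(a)]
\item If $\varphi$ is among the first $k$ formulas and $\bar\imath$ is a tuple from $m_k$, then $k\Vdash\varphi(\bar\imath)$ or $k\Vdash\neg\varphi(\bar\imath)$. In the first case, if $\varphi$ is a disjunction, then $k\Vdash\varphi'(\bar\imath)$ for one of its disjuncts $\varphi'$.
\item If $k\Vdash\varphi(\bar\imath)$, then $k+1\Vdash\varphi(e^0_k(\bar\imath))$ and $k+1\Vdash\varphi(e^1_k(\bar\imath))$.
\end{enumerate}
Here (b) holds for all $\varphi$, because $p_{k+1}\subseteq p_k^+$.

Let $L$ be a segment and $\bar a$ a finite tuple from $L$. Say that $\varphi(\bar a)$ \emph{holds} if $k\Vdash\varphi(\bar a(k))$ for all large $k$. Since $\bar a$ lies in some $L^k_s$, (a) and (b) show that exactly one of $\varphi(\bar a)$ and $\neg\varphi(\bar a)$ holds, and that a disjunction holds if and only if one of its disjuncts does. Any finitely many statements which hold are realized together in $\A$. So the terms $t(\bar a)$, modulo the equalities which hold, form a structure $\A_L$. By induction on $\varphi\in\mathcal F$, using Skolem terms for $\exists$, the statements true in $\A_L$ are exactly those which hold. In particular $\A_L\models\Theta$, and distinct members of $L$ give distinct elements. An enumeration $z$ of $L$ yields, in a Borel way, an enumeration of the terms. Deleting repetitions and forgetting the Skolem functions, we get $\A_z\in\mathrm{Mod}_\omega(\Theta)$, whose isomorphism type depends only on $L$.

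It remains to show that $\Lambda(\A_L)=\Lambda(\A_{L'})$ implies $L\subseteq L'$. Let $a\in L$. Its mark in $\A_L$ is within $\varepsilon$ of the mark in $\A_{L'}$ of some $t(\bar b)$, where $\bar b$ is a non-empty tuple from $L'$. Let $\varphi(x,\bar y)$ be $\mathrm{far}(x,t(\bar y))$. Fix $s$ and $k_0$ such that $\bar b$ lies in $L^{k_0}_s$ and $\varphi$ is among the first $k_0$ formulas.

Suppose that $k\Vdash\varphi(a(k),\bar b(k))$ for some $k\geq k_0$. Then $k\Vdash\chi(a(k))$ and $k\Vdash\chi'(t(\bar b(k)))$ for some disjunct $\chi\wedge\chi'$ of $\mathrm{far}$. Applying (b) to $a$ and to $\bar b$ separately, we get $\A_L\models\chi(a)$ and $\A_{L'}\models\chi'(t(\bar b))$, contrary to the choice of $t(\bar b)$. Therefore
\[k\Vdash\neg\varphi(a(k),\bar b(k))\quad\text{for all }k\geq k_0.\]
By \eqref{Eq:far}, this gives $a(k)\leq\max\bar b(k)$. Together with (b), it also gives $k+1\Vdash\neg\varphi(i,\bar b(k+1))$ for both $i=a(k+1)$ and $i=e^{s(k)}_k(a(k))$. The marks of the $v_\xi$ are more than $2\varepsilon$ apart, so these two values of $i$ are equal. Hence $a\in L^{k_0}_s$ and $a\leq_{k_0}\max\bar b$. As $L'$ is downward closed, $a\in L'$.
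\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
For (1)$\Rightarrow$(2), apply Lemmas \ref{L:extend} and \ref{L:unpinned} to a refinement of positive generic dimension. For (2)$\Rightarrow$(3), pass to a refinement whose orbit equivalence relation is Borel and unpinned. By Lemmas \ref{L:structure} and \ref{L:EM}, the map $z\mapsto F(\A_z)$ is a Borel reduction. The implication (3)$\Rightarrow$(1) follows from Proposition \ref{P:M} and Theorem \ref{T:dim}(2). Finally, the orbit equivalence relation of $\M$ is Borel, being equality of ranges, and it is unpinned by (1)$\Rightarrow$(2).
\end{proof}

\begin{remark}
The hypothesis of Lemma \ref{L:extend} is the criterion used in \cite{LP} to rule out classification by actions of groups with a complete left-invariant metric. So $\M$ Borel reduces to every action to which that criterion applies.
\end{remark}

\section{No least obstruction in higher dimensions}\label{S:two}

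One of the two actions in Theorem \ref{T:two} is the $S_\infty^\omega$-space $\M^\omega$. It has infinite Borel dimension, since each $\M^n$ Borel reduces to it. We now define the other.

Given a coloring $c\colon[M]^2\to\omega$, call $F\subseteq M$ {\bf closed} if $c(v,\cdot)$ is injective on $F$ for every $v\in M\setminus F$. If $F\subseteq F'$ and $F'$ is closed in $M$, then $F$ is closed in $M$ if and only if it is closed in $F'$. Directed unions of closed sets are closed. Let $\Y$ be the space of structures on $\omega$ consisting of an injective labeling $\omega\to2^\omega$ and a coloring in which every finite set is contained in a finite closed set. We add relation symbols saying that a tuple enumerates a closed set. This makes countably many closed conditions clopen, and $\Y$ becomes a Polish $S_\infty$-space of labeled structures. If we identify elements with their labels, then $N\preceq M$ if and only if $N$ is a closed subset of $M$ with the induced coloring.

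\begin{lemma}\label{L:Y}
$\dim^*(\Y)=\infty$.
\end{lemma}
\begin{proof}
A \emph{condition} is an enumerated finite colored set $F$, with a finite initial part of a label for each element. It determines a non-empty open subset of $\Y$, consisting of the structures which begin in this way and in which $F$ is closed. Given a dense open set $O$, every condition $F$ extends to a larger condition, in which $F$ is closed, whose open set lies in $O$. To see this, take a large enough finite closed part of a structure in $O$ which satisfies $F$. Then fill it out to an initial part of $\omega$, giving the new pairs distinct unused colors.

Fix $n$ and countably many dense open sets. We build an increasing sequence of conditions $F$, in which each element has a \emph{support} contained in $n$. Let $F_\sigma$ consist of the elements with support contained in $\sigma$, listed in their order of appearance. We keep every $F_\sigma$ closed in $F$, and each stage closed in the next. Start with one element of support $\{i\}$ for each $i<n$, and with all colors distinct.

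At a typical step we are given $\sigma$ and one of the dense open sets $O$. Extend $F_\sigma$ to a condition $F'$ as above, with $F'\cap F=F_\sigma$. Give the new elements support $\sigma$, and give the pairs between $F'\setminus F$ and $F\setminus F_\sigma$ distinct unused colors. Then $F$ is closed in $F\cup F'$, and hence so is $F_\tau$ when $\sigma\not\subseteq\tau$. When $\sigma\subseteq\tau$, an element outside $F_\tau\cup F'$ sees distinct old colors on $F_\tau$ and distinct new colors on $F'\setminus F$, so $F_\tau\cup F'$ is closed as well. Finish the step by lengthening all the labels, making them pairwise incompatible.

Treat every pair $(\sigma,O)$ infinitely often, and let $M_\sigma$ be the union of the sets $F_\sigma$. Each $M_\sigma$ is a member of $\Y$ which lies in all the given open sets, and it is closed in $M_n$. The initial elements ensure that $M_\sigma\subseteq M_\tau$ only if $\sigma\subseteq\tau$. So $(M_\sigma)$ is an $n$-cube.
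\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Suppose that $X\leq_B\M^\omega$, $X\leq_B\Y$ and $\Dim(X)\geq2$. After refining $X$ we may assume that $\dim^*(X)\geq2$. Theorem \ref{T:main} and its proof give a refinement $Z$ of $\M^\omega$ with $\dim^*(Z)\geq2$ and a Baire measurable reduction from $Z$ to $X$. So there is a Baire measurable reduction $f\colon Z\to\Y$. We may assume that $f$ is Borel. Indeed, if $f$ is continuous on the dense $G_\delta$ set $D$, replace $Z$ by $D^*$ and $f(z)$ by $f(g_zz)$, where $g_z$ is chosen in a Borel way with $g_zz\in D$.

View $z\in Z$ as a many-sorted structure whose $i$-th sort is a segment $z^i$. Let $M(z)$ be the colored set of labels of $f(z)$, which depends only on $[z]$. Let $\bar a$ be a tuple with $l$ distinct elements from each of the first $l$ sorts. The set of $g\in S_\infty^\omega$ such that $gz$ begins with $\bar a$ is open, and such sets form a base. Write $t_{l,j}(\bar a)=u$ if $u$ is the label of $j$ in $f(gz)$ for comeager many $g$ in this set. By the Baire category theorem, every element of $M(z)$ is a value of one of these partial functions.

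For such functions $t,t'$, consider the relations ``$t(\bar x)$ is defined'', ``the $m$-th digit of $t(\bar x)$ is $1$'', and ``$t(\bar x)$ and $t'(\bar y)$ are distinct and have color $m$'', together with all their first order combinations. The map which expands $z$ by these countably many relations is Borel and equivariant. By Lemma \ref{L:cont}, there is an invariant dense $G_\delta$ set $C\subseteq Z$ such that, whenever $z'\preceq z$ in $C$, the inclusion of $z'$ in $z$ preserves all of them. By Theorem \ref{T:main}, we may also assume that $[f]$ embeds the Becker graph of $C$ in that of a refinement of $\Y$.

Take a $2$-cube in $C$, with top $z$ and incomparable vertices $z_0,z_1$. Then $M(z_0)$ and $M(z_1)$ are closed subsets of $M(z)$, and by Lemma \ref{L:unique} neither contains the other. Choose
\[u=t(\bar a)\in M(z_0)\setminus M(z_1),\qquad v=t'(\bar b)\in M(z_1)\setminus M(z_0),\]
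with $\bar a$ in $z_0$ and $\bar b$ in $z_1$. For each $i$ the segments $z_0^i$ and $z_1^i$ are comparable, as both lie in $z^i$. Write $\bar a=(\bar a',\bar a'')$, where $\bar a'$ collects the entries from the sorts with $z_1^i\subseteq z_0^i$. Then $\bar a''$ lies in $z_1$. Let $m=c(u,v)$. The statement
\[\exists\bar x\ \ c\big(t(\bar x,\bar a''),t'(\bar b)\big)=m\]
is true in $z$, so it has a witness $\bar x$ in $z_1$. By the choice of sorts, $\bar x$ lies in $z_0$ too. Thus $u'=t(\bar x,\bar a'')$ belongs to $M(z_0)\cap M(z_1)$. Now $u$ and $u'$ are distinct elements of $M(z_0)$ with $c(u,v)=c(u',v)$. This is impossible, because $M(z_0)$ is closed and does not contain $v$.

Together with Lemma \ref{L:Y}, this proves the first statement, and rules out a least action for $2\leq n\leq\infty$. For $n=1$ the space $\M$ is least by Theorem \ref{T:one}, and for $n=0$ the one-point space is least.
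\end{proof}

\begin{thebibliography}{Kec95}

\bibitem[Bec98]{Becker}
H.~Becker, \emph{Polish group actions: dichotomies and generalized elementary embeddings}, J. Amer. Math. Soc. \textbf{11} (1998), 397--449.

\bibitem[BK96]{BK}
H.~Becker and A.~S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem[Dru15]{Drucker}
O.~Drucker, \emph{Hjorth analysis of general Polish group actions}, arXiv preprint, 2015.

\bibitem[FS89]{FS}
H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem[Gao98]{Gao}
S.~Gao, \emph{On automorphism groups of countable structures}, J. Symbolic Logic \textbf{63} (1998), 891--896.

\bibitem[KR02]{KR}
V.~Kanovei and M.~Reeken, \emph{Some new results on Borel irreducibility of equivalence relations}, arXiv:math/0203102.

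\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Kei70]{Keisler}
H.~J. Keisler, \emph{Logic with the quantifier ``there exist uncountably many''}, Ann. Math. Logic \textbf{1} (1970), 1--93.

\bibitem[KP21]{KP}
A.~Kruckman and A.~Panagiotopoulos, \emph{Higher dimensional obstructions for star reductions}, Fund. Math. \textbf{255} (2021); arXiv:1809.02239.

\bibitem[LZ20]{LZ}
P.~B. Larson and J.~Zapletal, \emph{Geometric set theory}, Math. Surveys Monogr. 248, Amer. Math. Soc., 2020.

\bibitem[LP18]{LP}
M.~Lupini and A.~Panagiotopoulos, \emph{Games orbits play and obstructions to Borel reducibility}, Groups Geom. Dyn. \textbf{12} (2018); arXiv:1612.08284.

\bibitem[MT13]{MT}
J.~Melleray and T.~Tsankov, \emph{Generic representations of abelian groups and extreme amenability}, Israel J. Math. \textbf{198} (2013), 129--167.

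\bibitem[PS21]{PS}
A.~Panagiotopoulos and A.~Shani, \emph{Strong ergodicity phenomena for Bernoulli shifts of bounded algebraic dimension}, arXiv:2105.04989.

\bibitem[Tod17]{Todorcevic}
S.~Todorcevic, \emph{A construction scheme for non-separable structures}, Adv. Math. \textbf{313} (2017), 564--589.

\bibitem[Vel84]{Velleman}
D.~Velleman, \emph{$\omega$-morasses, and a weak form of Martin's axiom provable in ZFC}, Trans. Amer. Math. Soc. \textbf{285} (1984), 617--627.

\bibitem[Zap11]{Zap}
J.~Zapletal, \emph{Pinned equivalence relations}, Arch. Math. Logic \textbf{50} (2011), 559--564.

\end{thebibliography}

\end{document}
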